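\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Assumption}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Large deviations for invariant measures of the stochastic Allen--Cahn equation with superlinear multiplicative noise: the sharp growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the noise coefficient $g$ of the one-dimensional stochastic Allen--Cahn equation, with boundary values $\pm1$, may grow if the invariant measures are to obey a small-noise large deviation principle. Suppose that $g$ is locally Lipschitz and $g^2\le(1+|u|)^3h(|u|)$, where $h$ is nondecreasing and $\int^\infty ds/(sh(s))=\infty$. Then solutions are global, invariant measures exist, and every family of them satisfies the principle with a good rate function. No non-degeneracy is required. Conversely, if $g$ has no zeros and obeys the reverse bound with a convergent integral, then solutions explode with positive probability, there is no invariant measure, and the quasi-potential has an unbounded level set. For growth of order $|u|^\rho$ the principle therefore holds exactly when $\rho\le3/2$; it was previously known for $\rho\le1$. The main tool is a pathwise inequality which bounds the height of a nonnegative solution in terms of its mass.

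\medskip\noindent
{\bf MSC2020 subject classifications:} Primary 60H15, 60F10; secondary 35R60, 35B44, 37L40.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $L>0$, put $D=(-L,L)$ and $b(\theta)=\theta-\theta^3$, and consider
\begin{equation}\label{ACE}
\begin{cases}
\partial_tu_\epsilon=\Delta u_\epsilon+b(u_\epsilon)+\sqrt\epsilon\,g(\xi,u_\epsilon)\dot W,& t>0,\ \xi\in D,\\
u_\epsilon(t,\pm L)=\pm1,\qquad u_\epsilon(0)=x.
\end{cases}
\end{equation}
Here $\dot W$ is space-time white noise and $0<\epsilon\le1$. Throughout, $g:\bar D\times\R\to\R$ is continuous, and locally Lipschitz in its second variable uniformly in the first. It may vanish.

The state space is $\cE=\{x\in C(\bar D):x(\pm L)=\pm1\}$ with the metric of the supremum norm $\|\cdot\|$, and $B_R=\{x\in\cE:\|x\|\le R\}$. Let $\psi(\xi)=\xi/L$, and let $S(t)$ be the Dirichlet heat semigroup on $D$, with kernel $G_t$. Solutions are understood in the mild sense:
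\[
u_\epsilon^x(t)=\psi+S(t)(x-\psi)+\int_0^tS(t-s)b(u^x_\epsilon(s))\,ds+\sqrt\epsilon\int_0^tS(t-s)g(\cdot,u^x_\epsilon(s))\,dW(s).
\]
Replacing $\theta$ by $(-N)\vee\theta\wedge N$ in $b$ and $g$ gives the \emph{truncated equation}, whose coefficients $b_N,g_N$ are bounded and Lipschitz. Letting $N\to\infty$ defines $u_\epsilon^x$ uniquely up to an explosion time $\zeta^x$, after which we set $\|u^x_\epsilon\|=\infty$. Write $P_t^\epsilon(x,A)=\PP(t<\zeta^x,\ u_\epsilon^x(t)\in A)$. An \emph{invariant measure} is a probability measure $\mu_\epsilon$ on $\cE$ with $\mu_\epsilon P^\epsilon_t=\mu_\epsilon$ for all $t$. Our growth condition is the following.

\begin{condition}\label{A1}
There is a nondecreasing function $h:[0,\infty)\to[1,\infty)$ such that
\[
g(\xi,\theta)^2\le(1+|\theta|)^3h(|\theta|)\quad\text{for all }\xi,\theta,\qquad
\Lambda(R):=\int_1^{R\vee1}\frac{ds}{s\,h(s)}\longrightarrow\infty\quad(R\to\infty).
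\]
\end{condition}

This covers every $g$ of order $|\theta|^{3/2}$, and even of order $|\theta|^{3/2}(\log|\theta|)^{1/2}$. Under Assumption~\ref{A1} we prove that \eqref{ACE} has global solutions and invariant measures, and that every family $\{\mu_\epsilon\}$ of invariant measures satisfies a large deviation principle (LDP) in $\cE$ (Theorem~\ref{thm:main}). The rate function is good. It is the lower semicontinuous envelope of the quasi-potential $U_L$, and it is $U_L$ itself when $g$ has no zeros. The complementary condition is the following.

\begin{condition}\label{A2}
The function $g$ has no zeros. There is a positive nondecreasing function $h$ with $\int_1^\infty ds/(sh(s))<\infty$ such that $g(\xi,\theta)^2\ge\theta^3h(\theta)$ for all $\xi$ and all large $\theta$.
\end{condition}

Under Assumption~\ref{A2} there is no invariant measure for any $\epsilon$, and $U_L$ is not a good rate function (Theorem~\ref{thm:sharp}). Together the two theorems give a necessary and sufficient integral test (Corollary~\ref{cor:iff}).

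Large deviations for invariant measures of reaction-diffusion equations go back to Sowers \cite{So} and Cerrai and R\"ockner \cite{CR05}. For a cubic reaction and $|g|\le C(1+|\theta|^\rho)$, the hypotheses of \cite{CR05} require $\rho<1/3$. Bai, Feng and Zhao \cite{BFZ1} proved the LDP for \eqref{ACE} when $\rho<1$ and $g$ is globally Lipschitz and bounded away from zero. They asked about $\rho=1$, and settled that case in \cite{BFZ2} under the same two hypotheses on $g$. This is the strongest earlier result for \eqref{ACE} that we know of, and Theorem~\ref{thm:main} contains it. Wang and Yang \cite{WY} treat Lipschitz Hilbert--Schmidt noise on $\R^n$ with a reaction stronger than cubic; they also use the envelope of the quasi-potential.

The exponent $3/2$ is familiar from the heat equation without reaction. There, solutions are global for $\rho<3/2$ by Mueller \cite{Mu91,Mu98} and for $\rho=3/2$ by Salins \cite{Sa25}. They can explode for $\rho>3/2$ by Mueller \cite{Mu00}, building on \cite{MS}. With a cubic reaction, Salins \cite{Sa22} proved non-explosion for $\rho<3/2$. We have not found the integral test in the literature, even without reaction (see Remark~\ref{rem:heat}).

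The test has a simple heuristic. A peak of height $M$ and width $1/M$ lives for a time $M^{-2}$, and doubling it costs an action of order $1/h(M)$. So $\Lambda(R)$ is the cost of reaching height $R$. This picture only describes the range $\epsilon h(M)\ll1$. When $h$ is unbounded, the noise dominates the reaction at large heights however small $\epsilon$ is, and an invariant measure depends on how the process returns from there.

We control this range by showing that \emph{height forces mass} (Proposition~\ref{prop:hm}). Below level $M$, a nonnegative solution is close to a solution of the heat equation on boxes of width about $1/(Mh(M))$. A curve is not polar for one-dimensional Brownian motion, so a peak above level $M$ must be accompanied by an interval of that width on which the solution is at least a constant times $M$. This fails at exceptional scales, but at every point most scales are not exceptional. Summing over dyadic $M$, a peak of height $R$ carries a mass of order at least $\Lambda(R)$. The cubic term bounds the mass independently of the initial condition, and hence bounds the height. For the converse we use concave functionals of the smoothed solution in place of the branching construction of \cite{MS,Mu00}.

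Several ideas are borrowed. Comparing with a nonnegative process and following its mass is due to Mueller \cite{Mu91,Mu98}, and the use of the quadratic variation of the mass comes from \cite{Mu00,Sa25}. Lemma~\ref{lem:skeleton} is a deterministic relative of the level-crossing argument of \cite{Sa22}. The description of the rate function by paths on $(-\infty,0]$ and the proof of the lower bound follow \cite{CR05,BFZ1}. The passage from a tail estimate on balls to the upper bound is that of \cite{BFZ2}.

\section{LDP for the dynamics}

We write $\|\cdot\|_2$ for $L^2$ norms, in space or in space-time, and $\|\cdot\|_{[0,T]}$ for the supremum norm on $[0,T]\times\bar D$. Constants $c,C>0$ may change from line to line.

A \emph{controlled path} on a time interval is a continuous $\cE$-valued mild solution of the skeleton equation
\begin{equation}\label{skeleton}
\partial_tz=\Delta z+b(z)+g(\xi,z)f,\qquad z(t,\pm L)=\pm1,
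\end{equation}
where the control $f$ is square integrable in $(t,\xi)$. Its \emph{cost} is $J(f)=\frac12\|f\|_2^2$. The path started from $x$ at time $0$ is denoted by $z_f^x$, and $K_T^x(r)=\{z_f^x|_{[0,T]}:J(f)\le r\}$.

For $a=(t,\xi)$ put $G^a(s,\eta)=G_{t-s}(\xi,\eta)\one_{\{0<s<t\}}$, and let $d(a,a')=|t-t'|^{1/2}+|\xi-\xi'|$. We use three known facts.

\begin{itemize}
\item[(F1)] (\cite[Chapter 3]{Wa}.) We have $\|G^a-G^{a'}\|_2^2\le Cd(a,a')$. Consequently, if $\sigma$ is predictable and $|\sigma|\le K$, then $a\mapsto\iint G^a\sigma\,dW$ has a continuous version whose $\frac14$-H\"older norm on $([0,1]\times\bar D,d)$ has mean at most $CK$.
\item[(F2)] (Comparison principle, \cite{Ko,DP}.) Two solutions of the truncated equation with the same noise and ordered initial conditions remain ordered, almost surely.
\item[(F3)] (Uniform LDP, \cite[Theorems 6.2 and 6.3]{CR04}, \cite[Theorem 4.1]{Sa21}.) The truncated equation has the following property. Given $R,T,r,\delta,\gamma>0$, there is $\epsilon_0>0$ such that, for $\epsilon<\epsilon_0$, $x\in B_R$ and $J(f)\le r$,
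\begin{align}
\PP\big(\|u_\epsilon^x-z_f^x\|_{[0,T]}<\delta\big)&\ge e^{-(J(f)+\gamma)/\epsilon},\label{FWlow}\\
\PP\big(\dist(u^x_\epsilon,K_T^x(r))\ge\delta\big)&\le e^{-(r-\gamma)/\epsilon}.\label{FWup}
\end{align}
\end{itemize}
The maximum principle gives $\|\psi+S(t)(x-\psi)\|\le\|x\|$. Applying (F1) to the truncated equation, we obtain for every $R\ge1$
\begin{equation}\label{exit}
\lim_{t\downarrow0}\ \sup_{\epsilon\le1}\ \sup_{x\in B_R}\PP\big(\|u_\epsilon^x\|_{[0,t]}\ge R+1\big)=0 .
\end{equation}

\begin{lemma}\label{lem:skeleton}
Let Assumption~\ref{A1} hold.
\begin{itemize}
\item[(a)] Every controlled path on $[s,t]$ satisfies $\Lambda(\|z(t)\|)\le\Lambda(\|z(s)\|)+C(1+J(f))$. In particular $z_f^x$ exists for all time, with a bound depending only on $\|x\|$ and $J(f)$.
\item[(b)] Given $R,r>0$, there is $T\ge1$ such that $z_f^x$ visits $B_5$ by time $T$ whenever $x\in B_R$ and $J(f)\le r$.
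\end{itemize}
\end{lemma}

\begin{proof}
On an interval $[s',t']$ put $Y(t)=\int_{s'}^tS(t-s)g(\cdot,z(s))f(s)\,ds$ and $\eta=\sup_{[s',t']}\|Y\|$. By (F1),
\begin{equation}\label{eta}
\eta^2\le C(t'-s')^{1/2}\,\sup_{[s',t']\times\bar D}g(\cdot,z)^2\ \|f\one_{[s',t']}\|_2^2 .
\end{equation}
The function $w=z-Y$ solves $\partial_tw=\Delta w+b(w+Y)$. Let $\vartheta'=-\vartheta^3$ with $\vartheta(s')=\|z(s')\|$. Since $b$ decreases on $[1,\infty)$ and $b(2+\vartheta)\le-\vartheta^3$, the function $\eta+2+\vartheta$ is a supersolution. Likewise its negative is a subsolution. Hence
\begin{equation}\label{ode}
\|z(t')\|\le2\eta+2+\min\big\{\|z(s')\|,\,(2(t'-s'))^{-1/2}\big\}.
\end{equation}

(a) Let $M\ge4$ be a power of $2$ with $\|z(s)\|\le M$ and $2M\le\|z(t)\|$. Let $t_1$ and $t'$ be the first times at which $\|z\|$ equals $M$ and $2M$, and put $s'=\max\{t_1,t'-M^{-2}\}$. Then \eqref{ode} gives $2M\le2\eta+2+M$, so $\eta\ge M/4$. By \eqref{eta}, the cost on $[t_1,t']$ is at least
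\[
c/h(2M)\ge c\,(\Lambda(4M)-\Lambda(2M)).
\]
These intervals do not overlap for different $M$. Summing over $M$ proves (a), because each of the boundedly many omitted dyadic ranges contributes at most $\log2$ to $\Lambda$.

(b) By (a), $g(\cdot,z)$ is bounded in terms of $R$ and $r$. For an integer $T$, some unit interval in $[0,T]$ has cost at most $r/T$. If $T$ is large, then $\eta\le1$ on this interval, and \eqref{ode} gives $\|z\|\le5$ at its end.
\end{proof}

By Gronwall's inequality, $z_f^x$ depends continuously on $x$, uniformly on bounded time intervals. We also need compactness.

\begin{lemma}\label{lem:compact}
Let $z_n$ be uniformly bounded controlled paths on $[s,t]$ with $J(f_n)$ bounded. Then a subsequence converges, uniformly on compact subsets of $(s,t]$, to a controlled path of cost at most $\liminf J(f_n)$.
\end{lemma}

\begin{proof}
The terms $b(z_n)+g(\cdot,z_n)f_n$ are bounded in $L^2$. By (F1) and the smoothing property of $S$, the paths are equicontinuous away from time $s$. Along a subsequence realising the lower limit, $z_n\to z$ locally uniformly and $f_n\rightharpoonup f$. Then $g(\cdot,z_n)f_n\rightharpoonup g(\cdot,z)f$, and we can pass to the limit in the mild equation.
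\end{proof}

\begin{corollary}\label{cor:FW}
Under Assumption~\ref{A1}, the bounds \eqref{FWlow} and \eqref{FWup} hold for \eqref{ACE}.
\end{corollary}

\begin{proof}
We may take $\delta\le1$. By Lemma~\ref{lem:skeleton}(a), all paths $z_f^x$ with $x\in B_R$ and $J(f)\le r$ stay in some ball $B_{N-1}$. They are therefore also the controlled paths of the equation truncated at $N$. A solution of that equation within distance less than $\delta$ of one of them does not reach level $N$, so it coincides with $u_\epsilon^x$. Now apply (F3).
\end{proof}

\section{The rate function for the invariant measures}

\subsection{The equilibrium and the quasi-potential}

Parts (a) and (b) of the next lemma are essentially known, see \cite{BBB,BFZ1}. We include short proofs.

\begin{lemma}\label{lem:m}
\begin{itemize}
\item[(a)] The equation $m''+b(m)=0$ has exactly one solution $m=m_L$ in $\cE$, and $m'>0$ on $\bar D$.
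\item[(b)] For every $R$, we have $\sup_{x\in B_R}\|z_0^x(t)-m\|\to0$ as $t\to\infty$.
\item[(c)] There are $r_0\in(0,1]$ and $C_1\ge1$ with the following property. If two controlled paths $z,\tilde z$ on $[s,t]$, with controls $f,\tilde f$, stay within distance $r_0$ of $m$, and $\|f\|_2\le r_0$, then
\begin{equation}\label{stab}
\sup_{[s,t]}\|z-\tilde z\|\le C_1\big(\|z(s)-\tilde z(s)\|+\|f-\tilde f\|_2\big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) A solution satisfies $(m')^2=\frac12(1-m^2)^2+\alpha$ with $\alpha=m'(-L)^2$. If $\alpha=0$ then $m\equiv-1$, which is excluded. So $m'>0$ and
\[
2L=\int_{-1}^1\big(\tfrac12(1-s^2)^2+\alpha\big)^{-1/2}ds .
\]
The right side decreases from $\infty$ to $0$ as $\alpha$ increases. This gives existence and uniqueness.

(b) For $R\ge1$, the constants $R$ and $-R$ are a supersolution and a subsolution of the noiseless problem. The solutions started from them, with boundary values $\pm1$, are monotone in time, bounded, and equicontinuous for $t\ge1$. They converge uniformly to stationary solutions, hence to $m$, and they enclose every $z_0^x$ with $x\in B_R$.

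(c) Let $A=\Delta+b'(m)$ with Dirichlet conditions, with principal eigenvalue $-\kappa$ and positive eigenfunction $\varphi$. Since $m'''+b'(m)m'=0$, integration by parts gives $-\kappa\int\varphi m'=[\varphi'm']_{-L}^L<0$. So $\kappa>0$, and
\[
\|e^{tA}\|_{L^\infty\to L^\infty}\le Ce^{-\kappa t},\qquad\|e^{tA}\|_{L^2\to L^\infty}\le C(1+t^{-1/4})e^{-\kappa t}.
\]
The difference $w=z-\tilde z$ solves
\[
\partial_tw=Aw+[b(z)-b(\tilde z)-b'(m)w]+[g(\cdot,z)-g(\cdot,\tilde z)]f+g(\cdot,\tilde z)(f-\tilde f),
\]
and the first bracket is at most $Cr_0|w|$ in absolute value. Duhamel's formula gives
\[
\sup\|w\|\le C\|w(s)\|+Cr_0\sup\|w\|+C\|f-\tilde f\|_2 ,
\]
with $C$ independent of $t-s$ and $r_0$. Take $r_0$ small.
\end{proof}

The quasi-potential and its lower semicontinuous envelope are
\[
U_L(x)=\inf\{J(f):T>0,\ z_f^m(T)=x\},\qquad\bar U_L(x)=\lim_{\delta\downarrow0}\ \inf_{\|x'-x\|<\delta}U_L(x').
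\]

\subsection{Compactness of the level sets}

Call a bounded controlled path on $(-\infty,0]$ of finite cost a \emph{history}. Let $V(x)$ be the infimum of the costs of histories with $z(0)=x$, and put $\Phi(r)=\{V\le r\}$.

\begin{theorem}\label{thm:rate}
Under Assumption~\ref{A1}, the sets $\Phi(r)$ are compact, $V=\bar U_L$, and
\begin{equation}\label{Vlow}
V(x)\ge c\min\{1,\|x-m\|^2\}.
\end{equation}
If $g(\xi,m(\xi))\ne0$ for every $\xi\in\bar D$, then $V=U_L$.
\end{theorem}

\begin{proof}
\emph{Histories start at $m$.} Let $z$ be a history with control $f$, and let $t_n\to-\infty$. By Lemma~\ref{lem:compact}, a subsequence of $z(t_n+\cdot)$ converges to a bounded noiseless solution defined on all of $\R$. By Lemma~\ref{lem:m}(b), this solution is identically $m$. Thus $z(t)\to m$ as $t\to-\infty$.

\emph{Compactness.} It follows from this and Lemma~\ref{lem:skeleton}(a) that histories of cost at most $r+1$ are uniformly bounded. Given $x_n\in\Phi(r)$, choose histories ending at $x_n$ with cost at most $r+1/n$. By Lemma~\ref{lem:compact} and a diagonal argument, a subsequence converges locally uniformly to a history of cost at most $r$. So $\Phi(r)$ is compact.

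\emph{The envelope.} Extending a path from $m$ by the constant $m$ shows that $V\le U_L$. Since $V$ is lower semicontinuous, $V\le\bar U_L$. Conversely, given a history, choose $t_1<0$ such that $\|z-m\|\le r_0/2$ on $(-\infty,t_1]$ and $\|f\one_{(-\infty,t_1]}\|_2\le r_0$. Let $z_n$ start from $m$ at time $-n$ with the same control $f$. Up to time $t_1$, and as long as $\|z_n-m\|\le r_0$, \eqref{stab} gives
\[
\|z_n-z\|\le C_1\|z(-n)-m\|.
\]
For large $n$ the right side is less than $r_0/2$, so this bound holds on all of $[-n,t_1]$. Hence $z_n(t_1)\to z(t_1)$, and then $z_n(0)\to z(0)$. As $U_L(z_n(0))\le J(f)$, we get $\bar U_L\le V$.

\emph{Proof of \eqref{Vlow}.} Suppose $\|f\|_2\le r_0/(2C_1)$. Apply \eqref{stab} with $\tilde z=m$ and $\tilde f=0$, and let $s\to-\infty$. We find that $\|z-m\|$ never reaches $r_0$ and that $\|z(0)-m\|\le C_1\|f\|_2$.

\emph{The non-degenerate case.} Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\chi_n(t)=\chi(t+n)$ and $\tilde z=m+\chi_n(z-m)$. For large $n$, $|g(\cdot,\tilde z)|$ is bounded below on $[-n,-n+1]$, uniformly in $n$. There $\tilde z$ has the control
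\[
\frac{\chi_n'(z-m)+\chi_n(b(z)-b(m))-(b(\tilde z)-b(m))+\chi_ng(\cdot,z)f}{g(\cdot,\tilde z)},
\]
whose $L^2$ norm tends to $0$. Since $\tilde z(-n)=m$ and $\tilde z=z$ on $[-n+1,0]$, we obtain $U_L(z(0))\le J(f)$.
\end{proof}

\section{LDP for the invariant measures}

\subsection{Height, mass and global solutions}\label{sec:hm}

We first reduce to a nonnegative field. Let $y_0\in B_2$, and let $x\in\cE$ satisfy $x\ge y_0$ or $x\le y_0$. With the corresponding sign, put
\[
y=u_\epsilon^{y_0},\qquad\tau_*=1\wedge\inf\{t:\|y(t)\|\ge3\},\qquad\tau=\tau_*\wedge\zeta^x,\qquad v=\pm(u_\epsilon^x-y).
\]
By (F2), $v\ge0$ on $[0,\tau)$. It vanishes at $\pm L$ and solves
\[
\partial_tv=\Delta v+\beta+\sigma\dot W,\qquad\beta=\pm\big(b(y\pm v)-b(y)\big),\quad\sigma=\pm\sqrt\epsilon\big(g(\cdot,y\pm v)-g(\cdot,y)\big).
\]
We set $\beta=\sigma=0$ from time $\tau$ on. Since $|y|\le3$ and $v^2\pm3vy+3y^2\ge v^2/4$,
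\begin{equation}\label{beta}
-2v^3-C\le\beta\le v-\tfrac14v^3\le2-\tfrac18v^3 .
\end{equation}
We localise with the times $\tau_n=\tau\wedge\inf\{t:\|v(t)\|\ge n\}$.

For $0\le\varphi\in C^2(\bar D)$, the process
\begin{equation}\label{weak}
\langle v(t),\varphi\rangle-\int_0^t\big(\langle v,\varphi''\rangle+\langle\beta,\varphi\rangle\big)ds-\int_0^t\!\!\int_D\varphi\sigma\,dW
\end{equation}
is nonincreasing on $[0,\tau)$. Indeed, it is constant if $\varphi(\pm L)=0$, by the weak form of the equation. In general, apply this to $\varphi\chi_j$, where $\chi_j\in C^2(\bar D)$ is concave, vanishes at $\pm L$, and equals $1$ at distance at least $1/j$ from $\pm L$. The term containing $\chi_j''$ has the right sign. The term containing $\chi_j'$ tends to zero, because $\int|\chi_j'|=2$ and $v$ is continuous and vanishes at $\pm L$.

Let $Z(t)=\int_Dv(t,\xi)\,d\xi$ be the mass. Until Proposition~\ref{prop:hm}, inclusive, all constants depend on $L$ only.

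\begin{lemma}\label{lem:mass}
Almost surely $\sup_{t<\tau}Z(t)<\infty$. Moreover $\E[Z(t);t<\tau]\le Ct^{-1/2}$ for $0<t\le1$.
\end{lemma}

\begin{proof}
Take $\varphi=1$ in \eqref{weak}. By \eqref{beta} and Jensen's inequality,
\[
dZ\le(4L-cZ^3)\,dt+d\mathcal M
\]
for a local martingale $\mathcal M$ started at $0$. It is bounded below by $-Z(0)-4L$, hence almost surely bounded on $[0,\tau)$. This proves the first claim.

For the second, take expectations between $s\wedge\tau_n$ and $t\wedge\tau_n$ on $\{s<\tau_n\}$, let $n\to\infty$, and use Jensen's inequality again. The function $F(t)=\E[Z(t);t<\tau]-4Lt$ then satisfies $F(t)\le F(s)-c\int_s^tF_+^3$ for $s<t$. If $F(t)>0$, then $F^{-2}$ is nondecreasing on $[0,t]$ with derivative at least $2c$ almost everywhere. So $F(t)\le(2ct)^{-1/2}$.
\end{proof}

The next lemma is deterministic. Nothing is assumed about the function where it exceeds $M$.

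\begin{lemma}\label{lem:width}
There is a universal $p\in(0,1)$ with the following property. Let $M>0$, $0<\ell\le L/2$, $\xi_0\in\bar D$, and
\[
\mathcal R=[t_0-\ell^2,t_0]\times\big([\xi_0-4\ell,\xi_0+4\ell]\cap\bar D\big).
\]
Let $v\ge0$ and $\tilde v$ be continuous on $\mathcal R$, with $v=0$ where $\xi=\pm L$ and $|v-\tilde v|\le pM/16$. Suppose that $\tilde v$ solves the heat equation in $\operatorname{int}\mathcal R\cap\{v<M\}$, and that $v(t_0,\xi_0)\ge M$. Then $v(t_0,\cdot)\ge pM/8$ on an interval of length $\ell$ in $\bar D$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $\xi_-\in[\xi_0-\ell,\xi_0)$ and $\xi_+\in(\xi_0,\xi_0+\ell]$ in $\bar D$ with $v(t_0,\xi_\pm)<pM/8$; if one of these intervals leaves $\bar D$, take the boundary point. Start independent Brownian motions with generator $\Delta$ from $\xi_\pm$, and let $B^\pm$ be these motions absorbed on $\partial D$.

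Let $\mathcal A$ be the following event, which concerns the motions before absorption is imposed. During $[0,\ell^2]$, the displacement from $\xi_+$ stays in $(-4\ell,\ell)$ and ends below $-3\ell$, while the displacement from $\xi_-$ stays in $(-\ell,4\ell)$ and ends above $3\ell$. By scaling, $p:=\PP(\mathcal A)>0$ is universal.

On $\mathcal A$, the paths $B^\pm$ stay within distance less than $4\ell$ of $\xi_0$, and they meet by time $\ell^2$. The latter is clear if neither is absorbed, or if $B^+$ is absorbed at $-L$, or $B^-$ at $L$. If $B^+$ is absorbed at $L$, then $L<\xi_0+2\ell$. In that case $B^-$ stays above $\xi_0-2\ell>-L$, and so it also reaches $L$. The remaining case is symmetric.

Stop $(t_0-s,B_s^\pm)$ at $s=\ell^2$, at absorption, when $|B_s^\pm-\xi_0|=4\ell$, or when $v\ge M/2$, whichever comes first. Let $\mathcal H^\pm$ be the event that $v\ge M/2$ at the stopping point. Along the stopped process $\tilde v$ is a bounded martingale. Since $v\ge0$,
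\[
\frac{pM}8>v(t_0,\xi_\pm)\ge\frac M2\,\PP(\mathcal H^\pm)-\frac{pM}8 .
\]
So $\PP(\mathcal H^\pm)<p/2$, and we can fix an outcome in $\mathcal A\setminus(\mathcal H^+\cup\mathcal H^-)$.

For this outcome, $v<M/2$ along both paths up to their first meeting time $s_*$. The compact region
\[
\{(t_0-s,\xi):0\le s\le s_*,\ B_s^-\le\xi\le B_s^+\}
\]
contains $(t_0,\xi_0)$. Let $t_1$ be the earliest time at which $v\ge M$ somewhere in it. Before time $t_1$, the function $\tilde v$ solves the heat equation inside the region, and $\tilde v\le M/2+pM/16$ on its parabolic boundary. By the maximum principle and continuity, $v\le M/2+pM/8<M$ in the region up to and including time $t_1$. This is a contradiction.
\end{proof}

The next lemma controls many scales at all points of $Q=[0,1]\times\bar D$ at once.

\begin{lemma}\label{lem:chain}
Let $\sigma_1,\sigma_2,\dots$ be predictable fields with $\sum_k\sigma_k^2\le2$, and let $1\ge\ell_1\ge\ell_2\ge\dots>0$. Put $w_k(a)=\iint G^a\sigma_k\,dW$ and
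\[
X_k(a)=\ell_k^{-1/2}\sup\{|w_k(a')-w_k(a)|:a'\in Q,\ d(a,a')\le5\ell_k\}.
\]
There is a random variable $\Xi\ge0$ with $\E\,\Xi\le C$ such that, almost surely,
\[
\sum_{k=1}^nX_k(a)\le C_0\big(n+\log(1/\ell_n)+\Xi\big)\qquad\text{for all }n\ge1,\ a\in Q .
\]
The constants $C$ and $C_0$ depend only on $L$.
\end{lemma}

\begin{proof}
Let $\mathcal N_n$ be an $\ell_n$-dense subset of $(Q,d)$ with at most $C\ell_n^{-3}$ points, and fix $a_0\in\mathcal N_n$. For $k\le n$ and $i\ge0$, choose a $6\cdot2^{-i}\ell_k$-dense subset $\mathcal N_{k,i}$ of the closed ball in $Q$ with centre $a_0$ and radius $6\ell_k$. We can take $\mathcal N_{k,0}=\{a_0\}$ and $|\mathcal N_{k,i}|\le C8^i$. To each $a\in\mathcal N_{k,i+1}$ attach a nearest point $a^*\in\mathcal N_{k,i}$, and put
\[
Y_{n,a_0,i}=\sum_{k=1}^n\ \max_{a\in\mathcal N_{k,i+1}}\frac{|w_k(a)-w_k(a^*)|}{(2^{-i}\ell_k)^{1/2}} .
\]
Chaining and the continuity of $w_k$ give
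\begin{equation}\label{chain}
\sum_{k=1}^nX_k(a)\le2\sum_{i\ge0}2^{-i/2}Y_{n,a_0,i}\qquad\text{whenever }d(a,a_0)\le\ell_n .
\end{equation}

The variable $Y_{n,a_0,i}$ is the maximum of at most $(C8^i)^n$ stochastic integrals $\iint\sum_{k\le n}K_k\sigma_k\,dW$. Here each $K_k$ is deterministic, of the form $\pm(G^a-G^{a^*})/(2^{-i}\ell_k)^{1/2}$, so $\|K_k\|_2^2\le C$ by (F1). By the Cauchy--Schwarz inequality, each integral has quadratic variation at most
\[
\iint\Big(\sum_kK_k^2\Big)\Big(\sum_k\sigma_k^2\Big)\le Cn .
\]
The exponential martingale inequality now gives $\E\exp Y_{n,a_0,i}\le e^{C'(i+1)n}$. Define
\[
\Xi=\log\Big(1+\sum_{n\ge1}\sum_{a_0\in\mathcal N_n}\sum_{i\ge0}\ell_n^3\exp\big(Y_{n,a_0,i}-(C'+1)(i+1)n\big)\Big).
\]
Then $\E e^\Xi\le C$, and $Y_{n,a_0,i}\le(C'+1)(i+1)n+3\log(1/\ell_n)+\Xi$. Insert this in \eqref{chain}.
\end{proof}

\begin{proposition}\label{prop:hm}
Under Assumption~\ref{A1}, there is a random variable $\Xi\ge0$ with $\E\,\Xi\le C$ such that, almost surely,
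\[
\Lambda(\|v(t)\|)\le C\big(1+Z(t)+\log(1/t)+\Xi\big)\qquad\text{for all }0<t<\tau .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: removing the noise below each level.} For $k\ge1$ put
\[
M_k=2^{k+1},\qquad h_k=h(2M_k),\qquad s_k^2=32M_k^3h_k,\qquad\ell_k=\frac{\delta^2}{M_kh_k},
\]
where $\delta\le\min\{1,\sqrt L\}$ will be fixed below. On $\{v\le M_k\}$ we have $|\sigma|\le s_k$ and $|\beta|\le CM_k^3$. Since $s_{k+1}^2\ge8s_k^2$, the fields $\sigma_k=s_k^{-1}\sigma\one_{\{v\le M_k\}}$ satisfy $\sum_k\sigma_k^2\le2$. Let $w_k$, $X_k$ and $\Xi$ be as in Lemma~\ref{lem:chain}.

Almost surely, in the sense of distributions,
\begin{equation}\label{caloric}
(\partial_t-\Delta)(v-s_kw_k)=\beta\quad\text{in the open set }\{0<t<\tau,\ \xi\in D,\ v<M_k\}.
\end{equation}
Indeed, when tested against $\varphi\in C_c^\infty((0,1)\times D)$, the two sides differ by $\iint\varphi\sigma\one_{\{v>M_k\}}dW$. On the event that the open set contains the support of $\varphi$, this integral has zero quadratic variation and so vanishes. It suffices to use countably many $\varphi$. The rest of the proof is pathwise.

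\emph{Step 2: good scales.} Fix $a=(t,\xi)$ with $0<t<\tau$. Call $k$ \emph{good} if $\sqrt{32}\,\delta X_k(a)\le p/32$, and \emph{bad} otherwise. Suppose that $k$ is good, $\ell_k^2\le t$ and $v(a)\ge M_k$. On the box $\mathcal R$ of Lemma~\ref{lem:width}, with $(t_0,\xi_0)=a$ and $\ell=\ell_k$, define
\[
\tilde v(t')=v(t')-s_k\big(w_k(t')-w_k(a)\big)-\int_{t-\ell_k^2}^{t'}S(t'-s)\big(\beta\one_{\{v\le M_k\}}\big)(s)\,ds .
\]
By \eqref{caloric} and Weyl's lemma, $\tilde v$ solves the heat equation in $\operatorname{int}\mathcal R\cap\{v<M_k\}$. Moreover
\[
|v-\tilde v|\le s_k\ell_k^{1/2}X_k(a)+CM_k^3\ell_k^2\le\big(p/32+C\delta^4\big)M_k\le pM_k/16
\]
if $\delta$ is small. Lemma~\ref{lem:width} gives
\begin{equation}\label{level}
\big|\{\xi'\in D:v(t,\xi')\ge pM_k/8\}\big|\ge\ell_k .
\end{equation}

\emph{Step 3: bad scales.} The number $\mathcal B(n)$ of bad $k\le n$ is at most $C\delta\sum_{k\le n}X_k(a)$, with $C$ independent of $\delta$. Also $\log(1/\ell_n)\le2n+\log h_n+2\log(1/\delta)$. By Lemma~\ref{lem:chain}, we can fix $\delta$, depending only on $L$, so that
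\[
\mathcal B(n)\le\tfrac12n+C(1+\log h_n+\Xi)\qquad\text{for all }n .
\]
For $0<s<1$, the indices $k\le n$ with $1/h_k>s$ form an initial segment $\{1,\dots,n(s)\}$. If it is not empty, then $h_{n(s)}<1/s$. Since $\int_0^1\log(1/s)\,ds=1$, we obtain
\begin{equation}\label{bad}
\sum_{k\le n,\ k\text{ bad}}\frac1{h_k}=\int_0^1\mathcal B(n(s))\,ds\le\frac12\sum_{k\le n}\frac1{h_k}+C(1+\Xi).
\end{equation}

\emph{Step 4: conclusion.} We may assume that $M_n\le\|v(t)\|<M_{n+1}$ for some $n\ge1$. Let $\xi$ be a maximum point of $v(t,\cdot)$. At most $\log_2(1/t)$ indices satisfy $\ell_k^2>t$. Write $Z(t)=\int_0^\infty|\{v(t)\ge s\}|\,ds$ and use \eqref{level} on the disjoint ranges $pM_k/16<s\le pM_k/8$. With \eqref{bad}, this yields
\[
Z(t)\ge\frac{p\delta^2}{16}\Big(\frac12\sum_{k\le n}\frac1{h_k}-C(1+\Xi)-\log_2(1/t)\Big).
\]
Finally, $\Lambda(\|v(t)\|)\le\Lambda(4M_n)\le\log8+\sum_{k\le n}1/h_k$.
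\end{proof}

\begin{theorem}\label{thm:global}
Under Assumption~\ref{A1}, $\zeta^x=\infty$ almost surely for all $x$ and $\epsilon$, and \eqref{ACE} has an invariant measure. Moreover, there is $R_*$ such that
\begin{equation}\label{return}
P_t^\epsilon(x,B_{R_*})\ge\tfrac12\qquad\text{for all }x\in\cE,\ t\ge1,\ 0<\epsilon\le1 .
\end{equation}
\end{theorem}

\begin{proof}
Take $y_0=\psi$. Let $v^+$ and $v^-$ be the fields associated with $x^+=x\vee\psi$ and $x^-=x\wedge\psi$. If $\zeta^{x^\pm}\le\tau_*$, then $\|v^\pm(t)\|$ is unbounded as $t\uparrow\tau$. Since $\Lambda(\infty)=\infty$, Lemma~\ref{lem:mass} and Proposition~\ref{prop:hm} exclude this almost surely. By (F2) we conclude that $\zeta^x>\tau_*$ and
\[
\|u_\epsilon^x(t)\|\le3+\|v^+(t)\|+\|v^-(t)\|\qquad\text{for }t\le\tau_* .
\]
The stopping time $\tau_*$ is positive and does not depend on $x$. Restarting at $\tau_*$ and iterating, we see that $\zeta^x$ exceeds the sum of any number of independent copies of $\tau_*$. So $\zeta^x=\infty$.

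Let $\eta>0$. By \eqref{exit}, there is $t_\eta\le\frac12$ with $\PP(\tau_*\le t_\eta)\le\eta/2$ for all $\epsilon$. Lemma~\ref{lem:mass} and Proposition~\ref{prop:hm} bound $\E[\Lambda(\|v^\pm(t_\eta)\|);t_\eta<\tau_*]$ uniformly in $x$ and $\epsilon$. Hence there is $R_\eta$ with $P^\epsilon_{t_\eta}(x,B_{R_\eta})\ge1-\eta$ for all $x$ and $\epsilon$. By the Markov property the same holds at every later time. This proves \eqref{return}.

By \eqref{exit}, there is $s\le\frac12$ such that a solution started in $B_{R_\eta}$ agrees up to time $s$, with probability at least $1-\eta$, with the solution truncated at $R_\eta+1$. By (F1), the laws at time $s$ of these truncated solutions are tight. It follows that $\{P_t^\epsilon(x,\cdot):t\ge1\}$ is tight. The semigroup is Feller, because truncated solutions depend continuously on $x$ in probability and there is no explosion. The Krylov--Bogoliubov theorem gives an invariant measure.
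\end{proof}

\subsection{The exponential estimate}

In the rest of this section Assumption~\ref{A1} is in force, and $\mu_\epsilon$ denotes an arbitrary invariant measure of \eqref{ACE}.

\begin{proposition}\label{prop:tail}
For every $r>0$ there are $R,\epsilon_0>0$ such that $\mu_\epsilon(B_R^c)\le e^{-r/\epsilon}$ for $\epsilon<\epsilon_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:skeleton}(a), choose $R\ge R_*$ such that controlled paths from $B_5$ of cost at most $r+2$ never leave $B_{R-1}$. By Lemma~\ref{lem:skeleton}(b), there is $T\ge1$ such that every path from $B_R$ of cost at most $r+2$ visits $B_5$ by time $T$. Every such path therefore lies in $B_{R-1}$ at time $T$. Corollary~\ref{cor:FW} gives
\[
\sup_{x\in B_R}P_T^\epsilon(x,B_R^c)\le e^{-(r+1)/\epsilon}
\]
for small $\epsilon$. For $x\notin B_R$ we use \eqref{return}. By invariance,
\[
\mu_\epsilon(B_R^c)\le e^{-(r+1)/\epsilon}+\tfrac12\mu_\epsilon(B_R^c),
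\]
and the claim follows.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
For $\bar x\in\cE$ and $\delta,\gamma>0$, and for all small $\epsilon$,
\[
\mu_\epsilon(\{x:\|x-\bar x\|<\delta\})\ge e^{-(\bar U_L(\bar x)+\gamma)/\epsilon}.
\]
\end{proposition}

\begin{proof}
Assume that $\bar U_L(\bar x)<\infty$. Choose $T_2$ and $f$ with $\|z_f^m(T_2)-\bar x\|<\delta/2$ and $J(f)\le\bar U_L(\bar x)+\gamma/3$. By continuity, $\|z_f^x(T_2)-\bar x\|<\delta/2$ for all $x$ in a neighbourhood of $m$. By Proposition~\ref{prop:tail}, there is $R$ with $\mu_\epsilon(B_R)\ge\frac12$ for small $\epsilon$. By Lemma~\ref{lem:m}(b), the noiseless flow maps $B_R$ into this neighbourhood at some time $T_1$.

Use the zero control up to time $T_1$ and $f(\cdot-T_1)$ afterwards. This steers every $x\in B_R$ to within $\delta/2$ of $\bar x$ at time $T_1+T_2$, at cost $J(f)$. By invariance and \eqref{FWlow}, the measure in question is at least $\frac12e^{-(J(f)+\gamma/3)/\epsilon}$ for small $\epsilon$.
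\end{proof}

\subsection{The upper bound}

The following endpoint property is the one isolated in \cite{BFZ2}.

\begin{lemma}\label{lem:end}
Given $R,r,\delta>0$, there is $T$ such that $\dist(z_f^x(T),\Phi(r))<\delta$ whenever $x\in B_R$ and $J(f)\le r$.
\end{lemma}

\begin{proof}
Otherwise there are controlled paths $z_n$ on $[-n,0]$ that start in $B_R$, have cost at most $r$, and satisfy $\dist(z_n(0),\Phi(r))\ge\delta$. They are uniformly bounded by Lemma~\ref{lem:skeleton}(a). By Lemma~\ref{lem:compact}, a subsequence converges locally uniformly to a history of cost at most $r$. Its endpoint lies in $\Phi(r)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:upper}
For $r,\delta,\gamma>0$, and for all small $\epsilon$,
\[
\mu_\epsilon(\{x:\dist(x,\Phi(r))\ge\delta\})\le e^{-(r-\gamma)/\epsilon}.
\]
\end{proposition}

\begin{proof}
Take $R$ from Proposition~\ref{prop:tail}, and $T$ from Lemma~\ref{lem:end} with $\delta/2$ in place of $\delta$. If $x\in B_R$ and $\dist(u_\epsilon^x(T),\Phi(r))\ge\delta$, then $\dist(u_\epsilon^x,K_T^x(r))\ge\delta/2$. By invariance and \eqref{FWup}, the measure in question is at most $e^{-r/\epsilon}+e^{-(r-\gamma/2)/\epsilon}$ for small $\epsilon$.
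\end{proof}

Compactness of the level sets and Propositions~\ref{prop:lower} and~\ref{prop:upper} constitute the LDP in the formulation of Freidlin and Wentzell \cite[Chapter 3]{FW}. With Theorems~\ref{thm:rate} and~\ref{thm:global}, we have proved the main result.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{A1} hold. For every $\epsilon\in(0,1]$, equation \eqref{ACE} has global solutions and at least one invariant measure. Every family $\{\mu_\epsilon\}$ of invariant measures satisfies the LDP in $\cE$ with speed $1/\epsilon$ and good rate function $\bar U_L$. If $g(\xi,m_L(\xi))\ne0$ for all $\xi\in\bar D$, then $\bar U_L=U_L$.
\end{theorem}

\begin{corollary}
Under Assumption~\ref{A1}, there are $c,C>0$ such that, for $0<\delta\le1$ and $R\ge1$,
\begin{align*}
\limsup_{\epsilon\to0}\epsilon\log\mu_\epsilon(\|x-m_L\|\ge\delta)&\le-c\delta^2,\\
\limsup_{\epsilon\to0}\epsilon\log\mu_\epsilon(\|x\|\ge R)&\le C-c\Lambda(R).
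\end{align*}
\end{corollary}

\begin{proof}
Combine the upper bound with \eqref{Vlow} and with Lemma~\ref{lem:skeleton}(a), respectively.
\end{proof}

\section{Sharpness of the growth condition}

In this section Assumption~\ref{A2} replaces Assumption~\ref{A1}, and $\epsilon$ is fixed. We use the field $v=u^x_\epsilon-y$ of Section~\ref{sec:hm}, with $x\ge y_0$. Its construction and the facts \eqref{beta} and \eqref{weak} did not involve any growth condition. Constants may now depend on $g$ and $\epsilon$, but not on $x$ or $y_0$.

Since $h\to\infty$ and $|y|\le3$, we have $\sigma^2\ge\frac\epsilon{32}v^3h(v/2)$ for large $v$. In particular
\begin{equation}\label{v3}
v^3\le\sigma^2+C .
\end{equation}
Put $M_k=2^{k+1}$. For $k\ge k_1$, say, there are numbers $H_k>0$ with
\begin{equation}\label{Hk}
\sigma^2\ge H_kv^3\ \text{ on }\{v\ge M_k/2\},\qquad H_k\le H_{k+1}\le2H_k,\qquad\sum_k1/H_k<\infty .
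\end{equation}
For example, take $H_k=\min_{k_1\le j\le k}2^{k-j}\frac\epsilon{32}h(M_j/4)$.

\begin{proposition}\label{prop:QV}
For every $\kappa>0$ there is $Z_*$ such that
\[
\E\int_0^\tau\one_{\{Z(t)\ge Z_*\}}\|\sigma(t)\|_2^2\,dt\le\kappa\,(Z(0)+4L).
\]
\end{proposition}

\begin{proof}
Let $q(\xi)=\frac2\pi(1+\xi^2)^{-2}$, a probability density with $|q'|\le2q$. Put
\[
c_q=\tfrac18\Big(\int\sqrt q\Big)^{-2},\qquad\ell_k=\frac{16}{c_qM_kH_k},\qquad q_k(\xi)=\ell_k^{-1}q(\xi/\ell_k).
\]
Extend $v,\beta,\sigma$ by zero outside $D$, and let $v_k=q_k*v$. Then $|\partial_\xi v_k|\le2v_k/\ell_k$.

At a point where $v_k\ge M_k$, H\"older's inequality gives
\[
\frac{v_k}2\le q_k*\big(v\one_{\{v\ge M_k/2\}}\big)\le\Big(q_k^2*\big(v^3\one_{\{v\ge M_k/2\}}\big)\Big)^{1/3}\Big(\int\sqrt{q_k}\Big)^{2/3}.
\]
By \eqref{Hk}, at such a point
\begin{equation}\label{jensen}
q_k^2*\sigma^2\ge c_qH_kv_k^3/\ell_k\ge16v_k^2/\ell_k^2\ge4(\partial_\xi v_k)^2 .
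\end{equation}

Fix a concave nondecreasing $F\in C^2([0,\infty))$ with $F(s)=s$ on $[0,1]$ and $F''\le-c$ on $[2,1000]$. Put $F_k(s)=M_kF(s/M_k)$. For each $\xi\in\R$, apply It\^o's formula to $F_k(v_k(t,\xi))$, using \eqref{weak} with $\varphi=q_k(\xi-\cdot)$. Stop at $\tau_n$, take expectations, integrate over $\xi\in\R$, and integrate by parts. Since $0\le F_k(s)\le s$, $0\le F_k'\le1$ and $\beta\le2$, we obtain
\[
0\le Z(0)+4L+\E\int_0^{\tau_n}\!\!\int_\R|F_k''(v_k)|\Big((\partial_\xi v_k)^2-\tfrac12q_k^2*\sigma^2\Big)d\xi\,dt .
\]
Now $F_k''(v_k)$ vanishes unless $v_k\ge M_k$. So \eqref{jensen} and monotone convergence give
\[
\E\int_0^\tau\!\!\int_D\sigma(t,\eta)^2\Big[\int_\R|F_k''(v_k(t,\xi))|\,q_k(\xi-\eta)^2d\xi\Big]d\eta\,dt\le4(Z(0)+4L).
\]
Put $r_k(t,\eta)=v_k(t,\eta)/M_k$. If $4\le r_k(t,\eta)\le512$, then $2\le r_k(t,\xi)\le1000$ for $|\xi-\eta|\le\ell_k/4$. In that case the bracket is at least $c/(M_k\ell_k)\ge c'H_k$. Therefore
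\begin{equation}\label{band}
\E\int_0^\tau\!\!\int_D\sigma^2\one_{\{4\le r_k\le512\}}\,d\eta\,dt\le\frac{C(Z(0)+4L)}{H_k}.
\end{equation}

Choose $k_0$ with $C\sum_{k\ge k_0}1/H_k\le\kappa$, and put $Z_*=4M_{k_0}/q_{k_0}(2L)$. If $Z(t)\ge Z_*$, then $r_{k_0}(t,\eta)\ge4$ for every $\eta\in D$. On the other hand $r_k(t,\eta)\le\|v(t)\|/M_k\to0$. Since $\ell_{k+1}\le\ell_k\le4\ell_{k+1}$, we have $q_k\le64q_{k+1}$, and so $r_k\le128r_{k+1}$. Thus the last $k\ge k_0$ with $r_k\ge4$ satisfies $r_k\le512$. Summing \eqref{band} over $k\ge k_0$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let Assumption~\ref{A2} hold.
\begin{itemize}
\item[(a)] For every $\epsilon\in(0,1]$ and $x\in\cE$, we have $\PP(\zeta^x<\infty)>0$. Consequently \eqref{ACE} has no invariant measure.
\item[(b)] Some level set of $U_L$ is unbounded.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $e_1(\xi)=\cos(\pi\xi/2L)$, so that $e_1''=-\lambda e_1$ with $\lambda=(\pi/2L)^2$. For a large constant $K$, put
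\[
\mathcal O=\{x\in\cE:\|x-\psi-Ke_1\|<1\}.
\]

\emph{Explosion from $\mathcal O$.} Let $x\in\mathcal O$ and $y_0=x\wedge\psi\in B_2$. Put $Y(t)=\langle v(t),e_1\rangle\le Z(t)$ and $Y_0=Y(0)$. Since $|v(0)-Ke_1|\le1$, we have $Y_0\ge(K-2)L$ and $Z(0)\le4KL/\pi+2L$. Take $Z_*$ from Proposition~\ref{prop:QV} with $\kappa=1/100$. For large $K$ we have $Z(0)+4L\le2Y_0$ and $Y_0\ge2Z_*$. Define
\[
\tau'=\tau\wedge\inf\{t:Y(t)\le Y_0/2\},\qquad\mathcal Q=\int_0^{\tau'}\|\sigma(t)\|_2^2\,dt .
\]
Then $\E\mathcal Q\le Y_0/50$.

By \eqref{beta} and \eqref{v3},
\[
dY=\langle\beta-\lambda v,e_1\rangle\,dt+d\mathcal M\ge-(C_2+3\|\sigma\|_2^2)\,dt+d\mathcal M,
\]
where $\mathcal M$ is a local martingale with $\langle\mathcal M\rangle_{\tau'}\le\mathcal Q$. Let $K$ be so large that $Y_0\ge\max\{10C_2,40\}$. On $\{\tau'<\tau\}$ we have $Y_0/2\le C_2+3\mathcal Q+|\mathcal M_{\tau'}|$. Hence
\[
\PP(\tau'<\tau)\le\PP(\mathcal Q\ge Y_0/10)+\PP\Big(\sup_{t<\tau'}|\mathcal M_t|\ge Y_0/10\Big)\le\frac15+\frac2{Y_0}\le\frac14 .
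\]

For $t<\tau'$ and large $K$, \eqref{v3} and Jensen's inequality give $\|\sigma(t)\|_2^2\ge cY_0^3$. So $\E\tau'\le CY_0^{-2}$. By \eqref{exit}, there is $t_*>0$, independent of $K$, with $\PP(\tau_*\le t_*)\le\frac14$. Enlarge $K$ so that also $\PP(\tau'\ge t_*)\le\frac14$. With probability at least $\frac14$ we then have $\tau=\tau'<t_*<\tau_*$, which means that $\zeta^x<t_*$.

\emph{Reaching $\mathcal O$.} Let $x\in\cE$ be arbitrary, and put $N=\|x\|+K+3$. For $0\le s\le t$ let
\[
\Gamma(s)=\psi+(1-s/t)S(s)(x-\psi)+(s/t)Ke_1 .
\]
Then $\|\Gamma\|\le N-1$, and $\partial_s\Gamma-\Delta\Gamma$ is bounded. The function $|g_N|$ is bounded away from zero. By Girsanov's theorem, the law on $[0,t]$ of the solution truncated at $N$ is equivalent to its law with the additional drift $\partial_s\Gamma-\Delta\Gamma$. Under the latter law, the solution differs from $\Gamma$ by the convolutions of the bounded terms $b_N$ and $\sqrt\epsilon\,g_N$. By (F1), for small $t$ this difference stays below $1$ with positive probability. Thus $P_t^\epsilon(x,\mathcal O)>0$, and the Markov property gives $\PP(\zeta^x<\infty)>0$.

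An invariant measure would satisfy $\int\PP(\zeta^x>t)\,\mu_\epsilon(dx)=1$ for every $t$. This is now impossible.

(b) Let $\varrho(t,\xi)=(1-t+\xi^2)^{-1/2}$. Let $\chi\ge0$ be smooth on $[0,1]\times\bar D$, equal to $1$ near $(1,0)$, and zero at $t=0$ and at $\xi=\pm L$. For $t<1$ put
\[
z=m+\chi\varrho,\qquad f=\frac{\partial_tz-\Delta z-b(z)}{g(\cdot,z)}.
\]
Away from $(1,0)$ the function $f$ is bounded. Near $(1,0)$ the numerator is $O(\varrho^3)$ and $z\ge\varrho/2$, so $f^2\le C\varrho^3/h(\varrho/2)$. The set $\{2^k\le\varrho\le2^{k+1}\}$ has area at most $C8^{-k}$. Therefore
\[
J(f)\le C+C\sum_{k\ge1}1/h(2^{k-1})<\infty .
\]
So $U_L(z(t))\le J(f)$ for all $t<1$, while $\|z(t)\|\to\infty$ as $t\uparrow1$.
\end{proof}

\begin{corollary}\label{cor:iff}
Suppose that
\[
c(1+|\theta|)^3h(|\theta|)\le g(\xi,\theta)^2\le C(1+|\theta|)^3h(|\theta|)
\]
for a positive monotone function $h$ on $[0,\infty)$. Then the following are equivalent:
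\begin{itemize}
\item[(i)] $\int_1^\infty\theta^2g(0,\theta)^{-2}\,d\theta=\infty$;
\item[(ii)] for some (equivalently, every) $\epsilon\in(0,1]$, equation \eqref{ACE} has an invariant measure;
\item[(iii)] the level sets of $U_L$ are compact;
\item[(iv)] invariant measures exist and satisfy the LDP with good rate function $U_L$.
\end{itemize}
In particular, these hold for $g=(1+\theta^2)^{\rho/2}$ if and only if $\rho\le3/2$. They hold for $g=(1+\theta^2)^{3/4}\log^\alpha(e+\theta^2)$ if and only if $\alpha\le1/2$.
\end{corollary}

\begin{proof}
If (i) holds, then Assumption~\ref{A1} holds; when $h$ is nonincreasing, use a constant in its place. If (i) fails, then $h$ is nondecreasing and Assumption~\ref{A2} holds. Apply Theorems~\ref{thm:main} and~\ref{thm:sharp}.
\end{proof}

\begin{remark}\label{rem:heat}
The proofs of non-explosion and of explosion used the reaction only through the bounds $-C(1+v^3)\le\beta\le2$. The same test therefore decides explosion for \eqref{ACE} with $b=0$.
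\end{remark}

\begin{remark}
We make no claim about coefficients whose growth oscillates so much that neither assumption holds. When $g$ vanishes somewhere on the graph of $m_L$, we have not determined whether $\bar U_L=U_L$. Uniqueness of $\mu_\epsilon$ is neither used nor asserted.
\end{remark}

\end{document}
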